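\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,url}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\restate}[2]{\noindent\textbf{Proposition \ref{#1} (restatement).} {\itshape #2}\medskip}

\DeclareMathOperator{\unsat}{unsat}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\II}{{\mathbb{I}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A PCP Theorem for the Hypercube\\ and Hardness of Unique Games on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the PCP theorem holds, with a constant alphabet and a constant gap, when the constraint graph is required to be the hypercube. It follows that Unique Games on the hypercube, even with two labels, is NP-hard to approximate within some constant factor.
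\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\II^n$ for the graph on the $N=2^n$ points of $\{0,1\}^n$ in which two points are adjacent if they differ in one coordinate. A \textit{signing} $\sigma$ gives each edge a value $\pm1$. A labeling $f:\II^n\to\{\pm1\}$ \textit{violates} the edge $e=\{x,y\}$ if $f(x)f(y)\neq\sigma(e)$. Let $\unsat(\sigma)$ be the least fraction of edges violated by any labeling. Signings are exactly the two-label Unique Games whose constraint graph is the full, unweighted hypercube. They are given explicitly, so polynomial time means time $N^{O(1)}$.

Our main result is that these games are hard to approximate.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that, for every fixed $0<\ep\leq\gamma$, it is NP-hard to distinguish signings of the hypercube with $\unsat(\sigma)\leq\ep$ from those with $\unsat(\sigma)\geq(1+\gamma)\ep$.
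\end{theorem}

We deduce it from a PCP theorem on the same graph. A \textit{difference system} over $\FF_2^a$ gives each edge $e$ a set $A_e\subseteq\FF_2^a$. A labeling $f:\II^n\to\FF_2^a$ violates $e=\{x,y\}$ if $f(x)+f(y)\notin A_e$, and $\unsat(A)$ is defined as before.

\begin{theorem}\label{thm:pcp}
There are constants $a$ and $\gamma>0$ such that it is NP-hard to distinguish difference systems over $\FF_2^a$ on the hypercube with $\unsat(A)=0$ from those with $\unsat(A)\geq\gamma$.
\end{theorem}

Both reductions are deterministic and run in polynomial time. Under the Exponential Time Hypothesis, the two problems therefore need time $\exp(N^c)$ for some $c>0$. This is the right form of bound. Ignoring a fraction $\delta$ of the directions and searching each remaining subcube exhaustively estimates $\unsat$ within $\delta$ in time $\exp(O(N^{1-\delta}))$.

The usual way to move a PCP onto a prescribed graph is to route its constraints along paths~\cite{PS94,DM11}. On the hypercube the paths have length about $n$, and one violated edge disables a path, so the gap tends to zero. Fault-tolerant routing keeps the gap constant on certain high-dimensional expanders~\cite{BMV25}. The hypercube, however, falls into pieces of size about $N^{1-\delta}$ when a fraction $\delta$ of its edges fail. Moreover, a label has only $O(1)$ bits, while it takes part in $n$ constraints. Our construction does no routing.

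\subsection{Combinatorial interpretation}

Suppose an adversary takes a perfectly satisfiable signing and reverses an $\ep$ fraction of the signs. The original labeling then violates an $\ep$ fraction of the edges. By Theorem~\ref{thm:main}, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm can always find a labeling that violates less than a $(1+\gamma)\ep$ fraction.

In the language of signed graphs, the frustration index of a signed hypercube has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. In the language of statistical physics, it is NP-hard to estimate within a fixed constant the ground state energy per edge of an Ising model on $\II^n$ with couplings $\pm1$.

\subsection{Unique Games on the hypercube}

Unique Games~\cite{Kho02} admit good algorithms on expanders~\cite{AKKSTV08} and on graphs with few large eigenvalues~\cite{Kol11,ABS10,BRS11}. The hypercube has $N^{\Omega(1)}$ large eigenvalues, and these methods do not run in polynomial time on it. Harrow, Kolla and Schulman~\cite{HKS14} proposed it as the next test case. Their maximal inequality shows that an adversary who corrupts few edges cannot surround every vertex with a mostly corrupted sphere. They took this as encouragement for algorithms that guess a few labels and propagate them.

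Agarwal, Kindler, Kolla and Trevisan~\cite{AKKT15} studied the two-label problem of Theorem~\ref{thm:main}. They found an integrality gap for the Goemans--Williamson relaxation, and conjectured that adding triangle inequalities yields an algorithm. Bafna, Barak, Kothari, Schramm and Steurer~\cite{BBKSS21} gave a polynomial-time algorithm that finds labelings of constant value for nearly satisfiable affine games on the \textit{noisy} hypercube, and left the hypercube itself open. On the noisy hypercube, two-variable constraints over a fixed alphabet can even be approximated within any fixed additive error in quasi-polynomial time~\cite{BRS11}. Our theorems show that the hypercube differs in this respect, unless NP has quasi-polynomial algorithms.

A recent preprint proves the Unique Games Conjecture~\cite{OAI26}. That result does not prescribe the constraint graph, and we do not use it. We know of no earlier hardness result with a constant gap on the hypercube, for unique or for general two-variable constraints.

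\subsection{Possible strengthenings}

Our constant $\gamma$ is very small. We do not prove that the Unique Games Conjecture holds on the hypercube: whether value $1-\ep$ can be told from value $\delta$ over large alphabets remains open. Nor do we exclude approximating $\unsat$ within some large constant factor, which is what the conjecture of~\cite{AKKT15} suggests. A natural next step would be to raise the gap in Theorem~\ref{thm:pcp} to $1-\delta$. Parallel repetition does not do this directly, because it changes the graph.

\subsection{Proof overview}

A \textit{weighted cube} is a hypercube with a positive integer weight on each coordinate. Its \textit{weight} is the sum of these. A random edge has a uniform endpoint and a direction chosen in proportion to weight. When we take the product of two weighted cubes, we scale the lighter one by an integer so that each factor carries at least a third of the weight. The product then weighs at most twice as much as the heavier factor.

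Weights can be removed by \textit{unfolding}. Replace each coordinate of weight $k$ by a group of $k$ coordinates, and map the new cube to the old one by taking the parity of each group. Consider an objective that averages a function of an edge and its two labels. Pulling it back does not change its optimum. Indeed, labelings pull back. Conversely, a random point and one random coordinate from each group span a copy of the old cube, and a random edge of this copy is a uniform edge of the new cube.

We first allow long labels. A \textit{register} is a variable holding a bit string of a fixed length. A \textit{test} with $t$ registers consists of a weighted cube $X$, a predicate $V_w$ on the registers for each $w\in X$, and sets of edges $E_1,\ldots,E_t$. A \textit{proof} gives values $R(w)=(R_1(w),\ldots,R_t(w))$ for each $w$. Its \textit{error} is
\[
\Pr_w\big[V_w\text{ rejects }R(w)\big]+\sum_{i=1}^t\ \Pr_{e=\{w,w'\}}\big[e\in E_i\text{ and }R_i(w)\neq R_i(w')\big].
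\]
The error of the test is the least error of a proof. The test has \textit{size} $s$ if each $V_w$ is given by a circuit with at most $s$ wires, inputs included.

Throughout, $m$ is the size of a 3SAT formula and is assumed large. A \textit{gap reduction} is a polynomial-time map from formulas to tests. It sends satisfiable formulas to tests of error $0$, and all other formulas to tests whose error is at least a positive constant. The main step is the following.

\def\propPool{There is a gap reduction to tests with two registers, weight $O(\log m)$ and size $(\log m)^{O(1)}$.}
\begin{prop}\label{prop:pool}\propPool\end{prop}

To prove it we build a game on $B=O(\log\log m)$ independent blocks of random bits, in which each register may depend only on certain blocks. The game is sound even if the registers learn a small fraction of the bits of every forbidden block. Placed directly on the cube it would still have a gap of only about $1/B$, since a proof could sacrifice one whole block. We therefore take a pool of $4B$ blocks and play the game on every $B$-element subset of the pool. There are only $(\log m)^{O(1)}$ such subsets. Two registers suffice to check all these copies at once, and sacrificing a small fraction of the pool leaves some copy intact.

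A bounded number of further steps of the same kind makes the size sublogarithmic.

\def\propShort{For every fixed $\alpha>0$ there is a gap reduction to tests with $O(1)$ registers, weight $O(\log m)$ and size $(\log m)^{\alpha}$.}
\begin{prop}\label{prop:short}\propShort\end{prop}

We can then afford one new direction for each bit of a probabilistically checkable proof of $V_w$. The bit is stored as the derivative of the label in that direction.

\def\propDeriv{There is an absolute constant $C$ such that, for fixed $t$, a test with $t$ registers, weight $n$ and size $s$ can be converted into a difference system $A$ over $\FF_2^{t+7}$ on a hypercube of dimension $n'=O(n+s^C)$, in time $2^{O(n')}$. If the test has error $0$ then $\unsat(A)=0$, and in all cases the error of the test is $O(\unsat(A))$.}
\begin{prop}\label{prop:deriv}\propDeriv\end{prop}

Taking $\alpha=1/C$ gives dimension $O(\log m)$, which proves Theorem~\ref{thm:pcp}. The last step reduces the alphabet to two labels.

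\def\propSigns{For all $a$ and $\gamma>0$ there are $u,\gamma'\in(0,1]$ and a polynomial-time map from difference systems $A$ over $\FF_2^a$ on $\II^n$ to signings $\sigma$ of a hypercube of dimension $\Theta(n)$, such that $\unsat(A)=0$ implies $\unsat(\sigma)\leq u$, and $\unsat(A)\geq\gamma$ implies $\unsat(\sigma)\geq u+\gamma'$.}
\begin{prop}\label{prop:signs}\propSigns\end{prop}

To obtain Theorem~\ref{thm:main}, let $n$ be the dimension of the resulting signing. Add $k$ new directions, give their edges the sign $+1$, and let the old signs ignore them. This multiplies $\unsat$ by exactly $n/(n+k)$. For $\ep\leq u$, take the least $k$ with $un/(n+k)\leq\ep$. Then $k=O(n/\ep)$, and for large $n$ the two cases become $\unsat\leq\ep$ and $\unsat\geq(1+\gamma'/2)\ep$.

We use two known tools, the plane-versus-plane test of Raz and Safra~\cite{RS97} and assignment testers. Both are given in the Appendix in the forms we need. The recursive shortening of answers is modeled on the proof composition of Arora and Safra~\cite{AS98}. Shortening answers by means of independent questions also underlies birthday repetition~\cite{AIM14}.

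\section{Tame strategies and refinements}\label{sec:tame}

Let $r$ be a large integer, and put
\[ \Sigma=\{0,1\}^r,\qquad Q=2^r,\qquad L=Q^{1/400}. \]
The $g$ coordinates of $\Sigma^g$ are called \textit{blocks}. A \textit{$j$-line} is a set of $Q$ points that agree outside block $j$. All densities refer to the uniform measure.

The first two lemmas turn approximate invariance along edges into a short list of values. For a function $\phi$ on $\Sigma$, call $x$ \textit{light} if $\phi^{-1}(\phi(x))$ has density less than $1/L$. At the other points $\phi$ takes at most $L$ values.

\begin{lemma}\label{lem:light}
If $\phi$ changes value across a fraction $p$ of the edges of $\{0,1\}^r$, then the light points have density at most $400p$.
\end{lemma}
\begin{proof}
By the edge-isoperimetric inequality~\cite{Har64}, at least $|S|\log_2(Q/|S|)$ edges leave any set $S$. Summing over the level sets of $\phi$ gives $\sum_S|S|\log_2(Q/|S|)\leq prQ$. Each light point contributes more than $r/400$ to the left side.
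\end{proof}

\begin{lemma}\label{lem:list}
Suppose a function on $W\subseteq\Sigma^g$ takes at most $L$ values on each line. After deleting from $W$ a set of density at most $g/L$, it takes at most $L^{2g}$ values.
\end{lemma}
\begin{proof}
As long as some value occurs on some line at least once but fewer than $Q/L^2$ times, delete those occurrences. Each of the $gQ^{g-1}$ lines is used at most $L$ times, so at most $gQ^g/L$ points are deleted. Each surviving level set meets every line in no points or in at least $Q/L^2$ points. By induction on $g$, it has at least $(Q/L^2)^g$ points.
\end{proof}

Next we state the low-degree test. Let $\FF$ be a field of large order $q$, and put $\lambda=q^{1/50}$. A nonzero vector $u\in\FF^4$ names the plane $u\cdot X=0$ in projective $3$-space. Fix a finite sequence of degrees, each at most $\lambda$. A \textit{system} is a sequence of homogeneous forms of these degrees. It is \textit{global} if the forms are in the variables $X_0,\ldots,X_3$. We also consider systems on a plane, such as the restriction $\Pi|_u$ of a global system.

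\begin{lemma}\label{lem:planes}
For each nonzero $u$, let $\cL(u)$ and $\cL'(u)$ be lists of at most $\lambda$ systems on the plane $u$. Call a global system $\Pi$ \emph{popular} if $\Pi|_v\in\cL'(v)$ for at least a fraction $\lambda^{-2}$ of all $v$.
\begin{enumerate}
\item At most $2\lambda^3$ systems are popular.
\item For independent uniform $u,v$, the following event has probability $O(1/\lambda)$: some member of $\cL(u)$ that is not the restriction of a popular system agrees with a member of $\cL'(v)$ on the intersection of the two planes.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:planes}.

A \textit{game} on $\Sigma^g$ has a list of registers and a predicate $V_x$ on them for each $x\in\Sigma^g$. Each register \textit{sees} a fixed set of blocks and is \textit{blind} to the others. A \textit{strategy} consists of a set $W\subseteq\Sigma^g$ and, for each $x\in W$, a tuple of register values accepted by $V_x$. Its density is that of $W$. We use two kinds of strategy.
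\begin{itemize}
\item A strategy is \textit{perfect} if $W=\Sigma^g$ and each register depends only on the blocks it sees.
\item A strategy is \textit{tame} if, for every $j$, the tuple of registers blind to $j$ takes at most $L$ values on each $j$-line.
\end{itemize}

Let $V$ be a predicate on $t$ registers. Consider a game on $\Sigma^g$ with at least $t$ registers, together with maps $\Enc_{i,x}$ for $i\leq t$. The map $\Enc_{i,x}$ sends values of the $i$th register of $V$ to values of the $i$th register of the game. It depends on $x$ only through the blocks that this register sees. A tuple $R$ \textit{explains} a point $x$ of a strategy if the first $t$ registers at $x$ hold the values $\Enc_{i,x}(R_i)$. We call the game a \textit{refinement} of $V$ if the following hold for some $\Lambda$.
\begin{enumerate}
\item[(R1)] Each tuple accepted by $V$ explains all points of some perfect strategy.
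\item[(R2)] If $R_i\neq R_i'$ then $\Pr_x[\Enc_{i,x}(R_i)=\Enc_{i,x}(R'_i)]\leq 1/(Q\Lambda^2)$.
\item[(R3)] Each tame strategy has a list of at most $\Lambda$ tuples accepted by $V$ which together explain all its points outside a set of density $O(g/L)$.
\end{enumerate}
Say that two such lists \textit{collide} at $x$ if, for some $i$, a tuple from one list and a tuple from the other have different $i$th entries with the same image under $\Enc_{i,x}$. By (R2), for any two lists,
\begin{equation}\label{eq:collide}
\Pr_x[\text{the lists collide at }x]\leq t/Q.
\end{equation}

A predicate is \textit{algebraic} over $\FF_{2^b}$ if it is a conjunction of affine equations over $\FF_2$ and one equation $\ell_1\ell_2=\ell_3$, where the $\ell_i$ are $\FF_2$-linear functions of the registers with values in $\FF_{2^b}$. Its \textit{length} is the total number of bits in the registers. Its \textit{width} is $3b$ plus the number of affine equations. By Gaussian elimination, an algebraic predicate of length $s$ needs at most $s+1$ affine equations, so it has a circuit of size $(s+b)^{O(1)}$.

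We may \textit{pad} registers with bits that the predicates ignore. This does not affect the existence of a perfect strategy, the largest density of a tame strategy, or the error of a test.

\begin{lemma}\label{lem:refine}
Let $V$ have $t$ registers, and let $h\geq1$ be an integer with $q=Q^h\geq s^{100}$.
\begin{enumerate}
\item {\em Linearization:} If $V$ has a circuit of size $s$, then it has a refinement with $g=h$ and $t+1$ registers, whose predicates are algebraic over $\FF_q$ and have length $O(s^2)$.
\item {\em Batching:} If $V$ is algebraic over $\FF_{2^b}$ with length at most $s$, then it has a refinement with $g=h$ and the same registers, whose predicates are algebraic over $\FF_{2^b}$ and have width $3b+\log_2q$.
\item {\em Restriction:} If $V$ is algebraic over $\FF_{2^b}$ with length at most $s$ and width $k$, then after padding it has a refinement with $g=8h$ and $t+2$ registers, whose predicates are algebraic over $\FF_{2^b}$ and have length $O((t+k)s^{2/3}\log q)$.
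\end{enumerate}
The register lengths, the blocks seen and the encodings depend on $V$ only through its register lengths and the parameters named. The refinement is computable in time polynomial in $q$ and the description of $V$.
\end{lemma}

\begin{proof}
Identify $\Sigma^h$ with $\FF=\FF_q$.

\textbf{Linearization.} We use a version of the tensor check of~\cite{ALMSS98}. Add a register holding bits $c_i$ and $c_{ij}$ for $0\leq i,j<s$. These are meant to be the wire values and their pairwise products. All registers are blind to all blocks, and the encodings are identity maps. The affine equations say that the input wires agree with the old registers, that $c_l=c_{ij}$ at an AND gate, that $c_l=1+c_i$ at a NOT gate, and that the output is $1$. At the point $x\in\FF$ we also require
\[
\Big(\sum_i c_ix^i\Big)\Big(\sum_j c_jx^{sj}\Big)=\sum_{i,j}c_{ij}x^{i+sj}.
\]
Properties (R1) and (R2) are clear. Suppose $V$ rejects the old registers and the affine equations hold. Then $c_{ij}\neq c_ic_j$ for some $i,j$, so the last equation holds for at most $s^2$ values of $x$. By Lemma~\ref{lem:list}, after a deletion of density $h/L$, a tame strategy uses at most $\Lambda=L^{2h}=q^{1/200}$ tuples. Those whose old registers are rejected by $V$ occupy density at most $\Lambda s^2/q\leq1/L$. The others give the list in (R3).

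\textbf{Batching.} Reduce the affine equations to $e_0=\cdots=e_s=0$. At the point $x\in\FF$ replace them by $\sum_ie_ix^i=0$, which amounts to $\log_2q$ affine equations over $\FF_2$. Again all registers are blind and the encodings are identity maps. A tuple rejected by $V$ is accepted for at most $s$ values of $x$, so the previous argument applies.

\textbf{Restriction.} Let $d=\lceil2s^{1/3}\rceil$. Then $\binom{d+3}{3}\geq s$ and $4d\leq\lambda=q^{1/50}$. Pad the $i$th register so that it is exactly the coefficient vector $(P_{i,\mu})_\mu$ of a form $P_i$ of degree $d$ in $X_0,\ldots,X_3$ over $\FF$. The predicate $V$ depends only on $k$ parities of the bits. Write the $j$th parity as $\Tr\langle\alpha_j,P\rangle$, where $\Tr$ is the trace to $\FF_2$ and $\langle\alpha_j,P\rangle=\sum_{i,\mu}\alpha_{j,i,\mu}P_{i,\mu}$.

Define the forms $C_{j,i}=\sum_\mu\alpha_{j,i,\mu}X^{(d,d,d,d)-\mu}$, of degree $3d$. The coefficient of $(X_0X_1X_2X_3)^d$ in $\sum_iC_{j,i}P_i$ is $\langle\alpha_j,P\rangle$. Every other monomial of degree $4d$ is divisible by some $X_l^{d+1}$. Hence $y_j=\langle\alpha_j,P\rangle$ if and only if there are forms $U_{j,l}$ of degree $3d-1$ with
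\begin{equation}\label{eq:cert}
\sum_iC_{j,i}P_i=y_j(X_0X_1X_2X_3)^d+\sum_{l=0}^3X_l^{d+1}U_{j,l}.
\end{equation}
Regard $\Pi=(P,y,U)$ as a system, the $y_j$ being forms of degree $0$.

A point of the new game is a pair $(u,v)\in\FF^4\times\FF^4$. The zero vector names an arbitrary fixed plane. The registers are meant to hold
\[
P_1|_u,\ \ldots,\ P_t|_u,\qquad (y,U)|_u,\qquad \Pi|_v .
\]
The first $t+1$ see only $u$, and the last sees only $v$. The encodings are $P_i\mapsto P_i|_u$. The predicate checks three conditions:
\begin{itemize}
\item the systems on $u$ and on $v$ agree on the intersection of the planes;
\item the system on $v$ satisfies the restriction of (\ref{eq:cert}) to $v$, for all $j$;
\item the parity values $\Tr y_j$, read from the system on $v$, are accepted by $V$.
\end{itemize}
This predicate is algebraic over $\FF_{2^b}$ and has length $O((t+k)d^2\log q)$. Property (R1) is clear. Two different forms of degree $d$ agree on at most $d$ of the more than $q^3$ planes, so (R2) holds with $\Lambda=2\lambda^3$.

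For (R3), take a tame strategy and discard the points with $u=0$ or $v=0$. For each $u$, apply Lemma~\ref{lem:list} to the system on $u$ as a function of the $4h$ blocks of $v$. Do the same with $u$ and $v$ exchanged. After deleting density $8h/L$, the systems in use form lists $\cL(u)$ and $\cL'(v)$ of size at most $L^{8h}=\lambda$. By Lemma~\ref{lem:planes}, outside a further set of density $O(1/\lambda)$, the system on $u$ is the restriction of one of at most $\Lambda$ popular systems. A popular system satisfies (\ref{eq:cert}) on more than $4d$ planes, hence identically. Its values $\Tr y_j$ are accepted by $V$. So $V$ accepts its part $P$.
\end{proof}

\section{A pool of blocks: proof of Proposition~\ref{prop:pool}}\label{sec:pool}

\restate{prop:pool}{\propPool}

In this section $r=\lceil\log m/\log\log m\rceil$.

\subsection{A game with few blocks}

Given a game on $\Sigma^B$ with $t$ registers, apply one part of Lemma~\ref{lem:refine}, with the same parameters, to all its predicates $V_w$. The result is a \textit{refined game} on the points $(w,x)\in\Sigma^B\times\Sigma^g$. The first $t$ registers see the same old blocks as before, and the added registers see all old blocks. By (R1), a perfect strategy for the old game gives one for the refined game.

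\begin{lemma}\label{lem:transfer}
If the refined game has a tame strategy of density $\mu$, then the old game has one of density at least $\mu-O(g/L)-B\sqrt{tL/Q}$.
\end{lemma}
\begin{proof}
For each $w$, the strategy restricts to a tame strategy for the refinement of $V_w$. Fix the list given by (R3). For each $x$, let $W_x$ be the set of $w$ such that $(w,x)$ is in the strategy and is explained by a tuple in the list of $w$. Let $R^x(w)$ be such a tuple. This is a strategy for the old game, and its density averages at least $\mu-O(g/L)$ over $x$. It remains to make it tame.

Fix an old block $j$ and a $j$-line. Partition the points of $W_x$ on this line according to the encodings of the registers blind to $j$. By tameness of the given strategy there are at most $L$ parts. In each part, keep only the points at which the tuple of entries of $R^x(w)$ blind to $j$ takes its most frequent value.

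Let $c$ be the fraction of ordered pairs on the line whose lists collide at $x$. Two points in the same part with different values form such a pair. Suppose part $i$ loses a fraction $\delta_i$ of the line. Each deleted point differs in value from points of its part making up at least a fraction $\delta_i$ of the line. Hence $\sum_i\delta_i^2\leq c$, and so $\sum_i\delta_i\leq\sqrt{Lc}$. By (\ref{eq:collide}) and concavity, this averages at most $\sqrt{tL/Q}$ over $x$. Make these deletions on all lines, for all $B$ blocks, and choose the best $x$.
\end{proof}

\begin{lemma}\label{lem:game}
A formula of size $m$ can be converted in polynomial time into a game on $\Sigma^B$, with $B=O(\log\log m)$, whose predicates have circuits of size $(\log m)^{O(1)}$. If the formula is satisfiable, the game has a perfect strategy. Otherwise every tame strategy has density less than $2^{-4B}/5$.
\end{lemma}
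\begin{proof}
Start with the game that has no blocks and one register, and whose predicate is the formula. Linearize it. Then perform \textit{rounds}, each a batching followed by a restriction, as long as the length $s$ exceeds $\log^{36}m$. Always use the least admissible $h$, so that $h\leq1+100(\log_2s)/r$.

After linearization, $s=m^{O(1)}$ and $b=O(\log m)$. As long as $t\leq\log m$, a round turns length $s$ into length $O(s^{2/3}\log^2m)$, which is at most $s^{3/4}$. So there are $O(\log\log m)$ rounds, and $t=O(\log\log m)$ throughout. The values of $\log s$ decrease geometrically, so
\[
B=O(\log\log m)+O(\log m)/r=O(\log\log m).
\]
All fields have order $m^{O(1)}$, and $Q^B=m^{O(1)}$. Thus the construction takes polynomial time. The final predicates are algebraic, with polylogarithmic length and with $b=O(\log m)$, so they have circuits of the stated size.

If the formula is satisfiable, each of the games has a perfect strategy. Otherwise the first game has only the empty strategy. Then, by Lemma~\ref{lem:transfer}, a tame strategy for the last game has density at most $B^{O(1)}/L=2^{-\Omega(\log m/\log\log m)}$. This is less than $2^{-4B}/5$ for large $m$.
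\end{proof}

\subsection{Playing all copies at once}

Take the game of Lemma~\ref{lem:game} and put $K=4B$. The vertices of our test are the pairs $(w,S)$ with $w\in\Sigma^K$ and $S\subseteq[K]$. Each of the $Kr$ bits of $w$ has weight $1$, and each of the $K$ bits of $S$ has weight $r$. The total weight is $2Kr=O(\log m)$.

Each $B$-element set $\kappa\subseteq[K]$ carries a copy of the game, played on the blocks $w_\kappa$ in increasing order. A register of this copy \textit{lives in} $S$ if all the blocks it sees lie in $S$. The test has two registers, $M$ and $F$, and compares them in the manner of a direct product test~\cite{DR06}.
\begin{itemize}
\item $M$ holds a tuple $M_\kappa$ of register values for every copy $\kappa$.
\item The predicate at $(w,S)$ checks that each $M_\kappa$ is accepted by the game at $w_\kappa$. It also checks that $F$ is obtained from $M$ by zeroing the registers that do not live in $S$.
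\item $M$ must be unchanged across edges that change $S$.
\item $F$ must be unchanged across edges that change a bit of a block $j\notin S$.
\end{itemize}
There are fewer than $2^K=(\log m)^{O(1)}$ copies, so the size is as claimed. A perfect strategy, used in every copy, gives a proof of error $0$.

Conversely, suppose some proof has error $\ep\leq10^{-4}$. Call a block $j$ \textit{good} at $(w,S)$ if $j\in S$ and the following hold, with $S'=S\setminus\{j\}$:
\begin{enumerate}
\item[(i)] $M(w,S)=M(w,S')$;
\item[(ii)] the predicate accepts at $(w,S')$;
\item[(iii)] $w$ is not light for the function $F(\cdot,S')$ on the $j$-line through $w$.
\end{enumerate}
Choose $w,S,j$ uniformly and independently. The probability that $j\in S$ and (i) fails is at most $\ep$, and the same holds for (ii). For (iii) the probability is at most $800\ep$, by Lemma~\ref{lem:light}. So $j$ is good with probability at least $1/2-802\ep\geq2/5$. It follows that at least a fifth of the pairs $(w,S)$ have $K/4=B$ or more good blocks.

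By averaging we can fix $S$, a copy $\kappa$, and the blocks outside $\kappa$, so that
\[ W=\{w_\kappa:\text{every }j\in\kappa\text{ is good at }(w,S)\} \]
has density at least $2^{-K}/5$. In particular $\kappa\subseteq S$. Assign the tuple $M_\kappa(w,S)$ to each point of $W$. By (i) and (ii), this is a strategy for the game.

This strategy is tame. Indeed, let $j\in\kappa$. The registers of copy $\kappa$ that are blind to $j$ live in $S\setminus\{j\}$. By (i) and (ii), their values can be read from $F(w,S\setminus\{j\})$. By (iii), this takes at most $L$ values on the points of $W$ in any $j$-line. Lemma~\ref{lem:game} now shows that the formula is satisfiable. \qed

\section{Shorter registers: proof of Proposition~\ref{prop:short}}\label{sec:short}

\restate{prop:short}{\propShort}

In this section $r=\lceil\log\log m\rceil$. A test on $X$ can be refined just as a game can. Apply one part of Lemma~\ref{lem:refine} to all its predicates, and use the cube $X\times\Sigma^g$. For $i\leq t$, register $i$ must be unchanged across the edges lying over $E_i$. In addition, every register must be unchanged across the edges in the new blocks to which it is blind. By (R1), a test of error $0$ has a refined test of error $0$.

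\begin{lemma}\label{lem:testtransfer}
Let $t,g=O(1)$. If the refined test has error $\ep$, then the old test has error $O(\ep+1/L)$.
\end{lemma}
\begin{proof}
Take a proof of error $\ep$. For each $w\in X$, let $W_w$ be the set of $x$ with two properties. First, the predicate accepts at $(w,x)$. Second, for each new block $j$, the point $x$ is not light on its $j$-line for the tuple of registers blind to $j$. The proof restricts to a tame strategy on $W_w$. By Lemma~\ref{lem:light}, $\Pr_{w,x}[x\notin W_w]=O(\ep)$.

Take the lists given by (R3). Let $R^x(w)$ be a tuple in the list of $w$ that explains $x$, if there is one, and let it be arbitrary otherwise. The latter case has probability $O(\ep+1/L)$, and only then can $V_w$ reject $R^x(w)$.

Suppose that $\{w,w'\}\in E_i$, that $x$ is explained at both $w$ and $w'$, and that $R_i^x(w)\neq R^x_i(w')$. Then either the new register $i$ differs between $(w,x)$ and $(w',x)$, or the lists of $w$ and $w'$ collide at $x$. These events have probability $O(\ep)$ and at most $t/Q$. So the proof $R^x$ has error $O(\ep+1/L)$ on average over $x$.
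\end{proof}

Now linearize the test of Proposition~\ref{prop:pool}, and perform rounds of batching and restriction. All sizes are $(\log m)^{O(1)}$, so $h=O(1)$ suffices, and $b$ and $\log q$ are $O(\log\log m)$. Each round turns length $s$ into length $O(s^{2/3}(\log\log m)^2)$. After a number of rounds depending only on $\alpha$, the predicates have circuits of size at most $(\log m)^\alpha$. There are $O(1)$ registers, and the weight is still $O(\log m)$. Since $L\to\infty$ with $m$, Lemma~\ref{lem:testtransfer} shows that the gap remains a positive constant. \qed

\section{Registers as derivatives: proof of Proposition~\ref{prop:deriv}}\label{sec:deriv}

\restate{prop:deriv}{\propDeriv}

Implied constants in this section may depend on $t$.

\subsection{The construction}

Fix an explicit binary linear code of constant rate and constant relative distance~\cite{Jus72}. Choose its message length, which is $s^{O(1)}$, large enough to hold a register or the description of a circuit of size $s$. Let $\Phi$ be a circuit with $t+1$ words as input. It accepts if all of them are codewords, and the first describes a circuit that accepts the registers held in the others. This circuit is satisfiable, and it does not depend on $w$. Write $Y=Y_0\cup\cdots\cup Y_t$ for its input variables, grouped by word.

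Apply Theorem~\ref{thm:tester} to $\Phi$. This gives a 3-CNF formula $\Psi$ with $\nu=O(s^C)$ clauses, for an absolute constant $C$. By repeating the clauses we may assume $\nu\geq|Y|$. We discard any variable outside $Y$ that occurs in no clause. Let $v_1(c),v_2(c),v_3(c)$ be the variables of clause $c$.

Let $Z$ be the following weighted cube. It has a coordinate $z_c$ of weight $1$ for each clause $c$. It has a coordinate $z_v$ for each variable $v$, whose weight is the number of occurrences of $v$, plus $\lceil\nu/|Y|\rceil$ if $v\in Y$. The total weight is at most $6\nu$. We define the difference system on $X\times Z$ and then unfold it.

A label consists of the $t+7$ bits $G$, $G_1,G_2,G_3$, $H_1,H_2,H_3$, $F_1,\ldots,F_t$. Write $D$ for the difference across an edge at $(w,z)$. The constraints are as follows, with $j$ ranging over $1,2,3$.
\begin{itemize}
\item In the direction of a clause $c$:
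\[ DG=0,\qquad DH_j=z_{v_j(c)}\,DG_j, \]
and the values $DG_1,DG_2,DG_3$, put in the three places of $c$, satisfy $c$.
\item In the direction of a variable $v$:
\[ DG_j=0,\qquad DH_j=\Big(\sum_{c:\,v_j(c)=v}z_c\Big)DG. \]
If $v\in Y_i$ with $i\geq1$, we also require $DF_i=DG$. If $v\in Y_0$, we require $DG$ to be the corresponding bit of the codeword describing $V_w$.
\item On an edge lying over $E_i$: $DF_i=0$.
\end{itemize}
In each case the coefficients have the same value at both ends of the edge. So these conditions define sets $A_e$.

Suppose the test has a proof of error $0$. For each $w$, encode $V_w$ and the registers at $w$, and extend these words to a satisfying assignment $\pi=\pi(w)$ of $\Psi$. All constraints are then satisfied by
\[
G=\sum_v\pi_vz_v,\qquad
G_j=\sum_c\pi_{v_j(c)}z_c,\qquad
H_j=\sum_c\pi_{v_j(c)}z_{v_j(c)}z_c,\qquad
F_i=\sum_{v\in Y_i}\pi_vz_v .
\]

\subsection{Decoding from squares}

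Take a labeling that violates a random edge with probability $\ep$. Define $\pi_v(w,z)$ to be the value of $DG$ on the edge at $(w,z)$ in direction $v$.

Let $v=v_j(c)$, and suppose that all four edges of the square at $(w,z)$ in directions $v,c$ are satisfied. Since $DG=0$ on the two $c$-edges, $DG=\pi_v(w,z)$ on both $v$-edges. In the same way, $DG_j$ has a common value $\beta$ on both $c$-edges. The coefficient of $DG$ in the constraint on $DH_j$ is $0$ on one $v$-edge and $1$ on the other. The same is true of the coefficient of $DG_j$ on the two $c$-edges. The four values of $DH_j$ sum to zero, so $\beta=\pi_v(w,z)$.

Thus $\pi(w,z)$ satisfies $c$ unless one of three squares has a violated edge. For uniform $w,z,c$, the choice of weights ensures that each edge of these squares is violated with probability $O(\ep)$. So $\pi(w,z)$ violates an expected fraction $O(\ep)$ of the clauses. Let $(y_0(w,z),\ldots,y_t(w,z))$ be an input accepted by $\Phi$ that is nearest to $\pi(w,z)|_Y$. By Theorem~\ref{thm:tester}, its expected relative distance from $\pi(w,z)|_Y$ is $O(\ep)$.

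By the constraints for $v\in Y_0$, the word $\pi(w,z)|_{Y_0}$ is at expected relative distance $O(\ep)$ from the codeword describing $V_w$. Different codewords are far apart, so $y_0(w,z)$ is that codeword except with probability $O(\ep)$.

Finally let $\{w,w'\}\in E_i$ and $v\in Y_i$. Sum $DF_i$ around the square spanned by this edge and direction $v$. This shows that $\pi_v(w,z)=\pi_v(w',z)$ unless an edge of the square is violated. Using the distance of the code again, a random edge $\{w,w'\}$ lies in $E_i$ and has $y_i(w,z)\neq y_i(w',z)$ with probability $O(\ep)$.

Hence, for some fixed $z$, the registers held in $y_1(w,z),\ldots,y_t(w,z)$ form a proof of error $O(\ep)$. \qed

\section{Two labels: proof of Proposition~\ref{prop:signs}}\label{sec:signs}

\restate{prop:signs}{\propSigns}

For a function $\omega$ from the edges of a weighted cube to $[-1,1]$, put
\[ \bias(\omega)=\max_{f}\ \EE_{e=\{x,y\}}\,\omega(e)f(x)f(y), \]
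where $f$ ranges over $\pm1$ labelings. For a signing, $\unsat(\sigma)=(1-\bias(\sigma))/2$. The proposition follows from the next two lemmas, taking $\eta$ sufficiently small compared with $\gamma/c_2$.

\begin{lemma}\label{lem:quad}
There are constants $c_1$ and $c_2>0$, depending only on $a$, with the following property. From $A$ one can compute in polynomial time a function $\omega$ on the edges of a hypercube of dimension $\Theta(n)$ such that $c_1-c_2\bias(\omega)\geq\unsat(A)$, with equality if $\unsat(A)=0$.
\end{lemma}

\begin{lemma}\label{lem:round}
For fixed $\eta>0$, from $\omega$ on the edges of $\II^n$ one can compute in polynomial time a signing $\sigma$ of a hypercube of dimension $\Theta(n)$ with $|\bias(\sigma)-\bias(\omega)|\leq\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
At each vertex place a vector $\xi$ of $J=2^a+2\cdot4^a$ signs. They are named $\xi_\chi$, $\tau_{\chi,\psi}$ and $\tau'_{\chi,\psi}$, for $\chi,\psi\in\FF_2^a$. Define the nonnegative integer
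\[
P(\xi)=\sum_{\chi,\psi}\big(\xi_0+\xi_\chi+\xi_\psi+\xi_{\chi+\psi}-2\tau_{\chi,\psi}-2\tau'_{\chi,\psi}\big)^2 .
\]
Four signs have sum $0$ or $\pm4$ exactly when their product is $1$. So the signs $\tau,\tau'$ can be chosen to make $P=0$ exactly when $\xi_\chi=\xi_0(-1)^{\chi\cdot f}$ for some $f\in\FF_2^a$.

Expand the indicator of $y\notin A_e$ as $\sum_\chi c_e(\chi)(-1)^{\chi\cdot y}$, and put
\[
T_e(\xi,\xi')=1-\xi_0\xi_0'+\sum_\chi c_e(\chi)\,\xi_\chi\xi'_\chi .
\]
Always $T_e\geq-2^a$. Suppose $P=0$ at both ends of $e$, with labels $f,f'$. If $\xi_0=\xi'_0$, then $T_e$ is the indicator of $f+f'\notin A_e$. Otherwise $T_e\geq1$. Therefore
\[
\cH=\EE_{e=\{x,y\}}\Big[T_e(\xi(x),\xi(y))+(2^a+1)\big(P(\xi(x))+P(\xi(y))\big)\Big]
\]
is always at least $\unsat(A)$, and it can be made $0$ if $\unsat(A)=0$.

Apart from a constant, $\cH$ has two kinds of terms. One kind multiplies signs of the same name at adjacent vertices. The other multiplies two different signs at the same vertex. Number the signs $\xi_1,\ldots,\xi_J$. Take the cube $\II^n\times\{0,1\}^J$, with weight $n$ on each of the last $J$ coordinates, and put $\xi_j(x)$ at $(x,\mathbf{e}_j)$, where $\mathbf{e}_j$ is the $j$th unit vector. Terms of the first kind now lie on edges. For the second kind use
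\[
c\,\xi_j\xi_l=|c|+\min_{\zeta=\pm1}\big(c\,\xi_l\zeta-|c|\,\xi_j\zeta\big),
\]
and put the new sign $\zeta$ at $(x,\mathbf{e}_j+\mathbf{e}_l)$. Give all other edges the coefficient $0$. The coefficients and normalizing factors are bounded in terms of $a$. Hence $\min\cH=c_1-c_2\bias(\omega)$ for a function $\omega$ with values in $[-1,1]$. Finally, unfold the cube.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We use anticommuting signed matchings, as in Huang's signing of the cube~\cite{Hua19}. Let $\FF$ be a field of characteristic $2$ and order $q\geq9/\eta^2$. Let $\beta$ be a nondegenerate alternating bilinear form on $\FF^4$, and order $\FF^4$ arbitrarily. Unfold each coordinate into a group of $q^4$ coordinates indexed by $\FF^4$. This does not change the bias.

The edges of the new cube are partitioned among the subcubes obtained by fixing all groups but one. On each such subcube $\omega$ is constant. Choose $\psi:\FF\to\{\pm1\}$ with mean within $2/q$ of this constant. To the edge of the subcube at the point $y$ in direction $j$, give the sign
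\[ \psi\Big(\sum_{l<j}y_l\,\beta(j,l)\Big). \]
This does not involve $y_j$, so it is well defined. It suffices to show that the signed adjacency matrix of the subcube is within $\eta q^4$, in operator norm, of $\omega$ times the unsigned one.

Expand $\psi$ in additive characters $\chi$. The signed matrix is then $\sum_\chi\hat\psi(\chi)M_\chi$, where $M_\chi$ is defined with $\chi$ in place of $\psi$. The trivial character gives the unsigned matrix. For nontrivial $\chi$ write $M_\chi=\sum_jP_j$, where $P_j$ is the signed matching in direction $j$. Each $P_j$ is symmetric and orthogonal, and $P_jP_l=s_{jl}P_lP_j$ with $s_{jl}=\chi(\beta(j,l))$. The matrix $(s_{jl})$ is a Hadamard matrix, of norm $q^2$. So for every real vector $f$,
\[
\|M_\chi f\|^2=\sum_{j,l}\langle P_jf,P_lf\rangle=\sum_{j,l}s_{jl}\langle P_jf,P_lf\rangle\leq q^2\sum_j\|P_jf\|^2=q^6\|f\|^2 .
\]
By Parseval's identity, $\sum_\chi|\hat\psi(\chi)|\leq\sqrt q$. The total error is therefore at most $2q^3+q^{7/2}\leq\eta q^4$.
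\end{proof}

\appendix
\section{The plane-versus-plane test}\label{app:planes}

Lemma~\ref{lem:planes} is a list version of the test of Raz and Safra~\cite{RS97}, and the proof uses their transitivity argument. We include it because it is short.

\begin{proof}[Proof of Lemma~\ref{lem:planes}]
A random plane contains a given point with probability less than $1/q$, and a given line with probability less than $1/q^2$.

Two different global systems have the same restriction to a random plane with probability at most $\lambda/q^3$. If $k=\lceil2\lambda^3\rceil$ systems were popular, the average size of $\cL'(v)$ would be at least $k(\lambda^{-2}-k^2\lambda/q^3)>\lambda$. This proves the first claim.

For the second claim we may ignore the event that the two planes coincide. For $a\in\cL(u)$, let $\Gamma(a)$ be the set of $v$, naming a different plane, for which some member of $\cL'(v)$ agrees with $a$ on the common line. Choose such a member $b_a(v)$. The systems $a$ for which $\Gamma(a)$ has density below $2\lambda^{-2}$ contribute at most $2/\lambda$ to the probability.

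Say that $v,v'\in\Gamma(a)$ \textit{conflict} if they name different planes and $b_a(v),b_a(v')$ differ on the common line. Let $\delta(a)$ be the density of conflicting pairs among all pairs $(v,v')$. Fix $v,v'$ naming different planes. Two systems that differ on their common line agree at no more than $\lambda$ of its points. This line meets the plane $u$, and at such a point both $b_a(v)$ and $b_a(v')$ agree with $a$. So a conflict is possible only if the plane $u$ contains one of at most $\lambda^3$ points determined by $\cL'(v)$ and $\cL'(v')$. Hence
\[ \EE_u\sum_{a\in\cL(u)}\delta(a)\leq\lambda^4/q=\lambda^{-46}. \]
Except with probability $\lambda^{-39}$, every $a\in\cL(u)$ therefore has $\delta(a)\leq\lambda^{-7}$.

It remains to show that $a$ is the restriction of a popular system if $\delta(a)\leq\lambda^{-7}$ and $\Gamma(a)$ has density at least $2\lambda^{-2}$. Put $\Delta=\lfloor\lambda\rfloor$, and draw $v_0,\ldots,v_\Delta,v$ independently from $\Gamma(a)$. Some two of them conflict with probability $O(\lambda^2\cdot\lambda^{-7}\cdot\lambda^4)=O(1/\lambda)$. Some three of the planes $u,v_0,\ldots,v_\Delta,v$ share a line with probability $O(\lambda^5/q^2)$. So we can fix $v_0,\ldots,v_\Delta$ such that neither event occurs for at least half of the $v\in\Gamma(a)$.

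There is a global system $\Pi$ with $\Pi|_{v_i}=b_a(v_i)$ for all $i\leq\Delta$. To see this, suppose it holds for the indices below $i$. Each component of $b_a(v_i)-\Pi|_{v_i}$ vanishes on the $i$ different lines in which the earlier planes meet $v_i$. So it is the restriction of a multiple, possibly zero, of $\prod_{j<i}(v_j\cdot X)$. Add these multiples to $\Pi$.

Now $\Pi|_u$ agrees with $a$ on $\Delta+1$ different lines, so $\Pi|_u=a$. For the same reason $\Pi|_v=b_a(v)$ for at least half of the $v\in\Gamma(a)$. Thus $\Pi$ is popular.
\end{proof}

\section{Assignment testers}

Assignment testers, also called PCPs of proximity, were introduced in~\cite{DR06,BGHSV06}. We use the form proved by Dinur~\cite[Section~9]{Din07}; see also~\cite{GM07}.

\begin{theorem}\label{thm:tester}
There are a constant $c>0$ and a polynomial-time algorithm that converts a satisfiable circuit $\Phi$ with input variables $Y$ into a 3-CNF formula $\Psi$ on a superset of $Y$, with the following properties. Every input accepted by $\Phi$ extends to a satisfying assignment of $\Psi$. If $\pi|_Y$ is at relative Hamming distance $\delta$ from the set of accepted inputs, then the assignment $\pi$ violates at least a fraction $c\delta$ of the clauses.
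\end{theorem}

The result is stated there for two-variable constraints over a constant alphabet. Writing each constraint as a bounded number of clauses changes only $c$.

\end{document}
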